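\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{BL}{Conjecture BL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{introremark}{Remark}[maintheorem]
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}

\title{Uniform boundedness for area-preserving H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and let $g\in K[y]$ have degree $d\geq 3$. We show that the weak Bombieri--Lang conjecture, a proof of which has recently been announced, bounds the number of $K$-rational periodic points of the H\'enon map $(x,y)\mapsto(y,\,g(y)+t-x)$ independently of $t\in K$. The result extends to a large class of one-parameter families, and its proof uses no height inequality. For $d\geq5$, we give an unconditional and effective bound for symmetric cycles of length prime to $6$.
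\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur \cite{Maz} and Merel \cite{Mer} proved that the rational torsion of an elliptic curve over a number field is bounded independently of the curve. Morton--Silverman \cite{MS94} conjectured a corresponding bound for the rational preperiodic points of endomorphisms of projective space. The simplest invertible polynomial maps with complicated dynamics are the H\'enon maps
\[
(x,y)\longmapsto (y,\,f(y)-\delta x),\qquad \deg f\geq 2,\quad\delta\neq0.
\]
They do not extend to endomorphisms of the projective plane, so they fall outside that conjecture. Silverman \cite{Sil} began the study of their arithmetic. Ingram \cite[Conjecture~2]{List} conjectured that the number of their periodic points over a number field is bounded in terms of the degree of the map and the degree of the field.

\subsection*{Uniform boundedness in families}

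We study this problem over a fixed number field $K$, for one-parameter families with Jacobian $\delta=1$:
\[
H_t(x,y):=(y,\,F(y,t)-x),\qquad F\in K[x,t].
\]
We call $F$ \emph{admissible of degree $d$} if there is a rational number $w>0$ such that
\[
F(x,t)=\sum_{i+wj\leq d}a_{ij}x^it^j,
\]
and such that $F_\infty(x):=\sum_{i+wj=d}a_{ij}x^i$ is squarefree of degree $d$. We call $F$ \emph{odd} if $F(2b-x,t)=4b-F(x,t)$ for some $b\in K[t]$.

For every $g\in K[x]$ of degree $d\geq 3$, the polynomial $g(x)+t$ is admissible with $w=d$, and it is not odd. A general polynomial of total degree $d$ is admissible with $w=1$, and it is not odd either.

Our first result depends on the following statement.

\begin{BL}[Weak Bombieri--Lang]
If $V$ is a geometrically integral projective variety of general type and positive dimension over a number field $L$, then $V(L)$ is not Zariski dense in $V$.
\end{BL}

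\begin{maintheorem}\label{thm:A}
Assume Conjecture BL. Let $K$ be a number field, and let $F\in K[x,t]$ be admissible of degree $d\geq3$ and not odd. There is a constant $B(K,F)$ such that $H_t$ has at most $B(K,F)$ periodic points in $\A^2(K)$ for every $t\in K$.

In particular, this holds for $(x,y)\mapsto(y,\,g(y)+t-x)$ whenever $\deg g\geq3$.
\end{maintheorem}

\begin{introremark}
In December 2026, Alp\"oge announced a proof of Vojta's conjecture, and hence of Conjecture BL; see \cite[\S1.4]{Tur}. A preprint of OpenAI \cite[Theorem~C(i)]{OAI} also asserts a strong form of Conjecture BL; see \cite[Theorem~2.1 and Corollary~2.2]{Des} for the statement. Either proof would make Theorem~\ref{thm:A} unconditional. We have not checked them, so we keep Conjecture BL as a hypothesis. We use only this qualitative statement, and neither Vojta's inequality nor the $abc$ conjecture.
\end{introremark}

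\begin{introremark}
Theorem~\ref{thm:A} falls short of Ingram's full conjecture. Its constant is ineffective and depends on $K$ and $F$. Our method also says nothing when $d=2$ or $\delta\neq1$.
\end{introremark}

The involution $\iota(x,y):=(y,x)$ conjugates $H_t$ to its inverse. A cycle is called \emph{symmetric} if $\iota$ preserves it. For many symmetric cycles, Faltings's theorem can replace Conjecture BL.

\begin{maintheorem}\label{thm:B}
Let $K$ be a number field, and let $F\in K[x,t]$ be admissible of degree $d\geq5$. There is a number field $L$, depending only on $K$ and $F$, with the following property. If $t\in K$ and $H_t$ has a symmetric $K$-rational cycle of length $n$ prime to $6$, then
\[
n\leq 35\,d^{12}N^4,\qquad N:=\#\{(X,Y)\in L^2 \mid X^{d-1}+Y^{d-1}=1\}<\infty.
\]
\end{maintheorem}

\begin{introremark}
The field $L$ can be computed from an $S$-unit group and an $S$-class group of $K$, and R\'emond \cite{Rem} gives an effective upper bound for $N$. The bound in Theorem~\ref{thm:B} is therefore effective.
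\end{introremark}

The closest earlier results known to us are the following.
\begin{itemize}
\item Ingram \cite{Ing} bounds the rational periods of $(y,\,x+y^2+t)$ in terms of the number of primes in the denominator of $t$. Our bounds do not depend on the primes of bad reduction.
\item Krumm \cite{Kru} uses reversibility to exclude rational cycles of length $5$ when $\delta=-1$, and of length $8$ when $\delta=1$, for quadratic H\'enon maps over $\Q$.
\item Kim--Krieger--Postolache--Szeto \cite{KKPS} construct H\'enon maps of odd degree $d$ with at least $(d-4)^2$ rational periodic points, so any uniform bound must grow with $d$.
\item In dimension one, Looper \cite{Loo} proves uniform boundedness for $z^d+c$ under $abc$-type conjectures. Zhang \cite{Zha} proves it unconditionally for $d\geq4$, by a Kummer descent to Fermat curves. Kubert \cite{Kub}, following Demjanenko, used Fermat curves in a similar way for torsion on elliptic curves.
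\end{itemize}

\subsection*{Proof strategy and organization}

In dimension one, suitable ratios of differences of periodic points are units at the primes of good reduction \cite{Nar,MS95}. Two points of the plane coincide only in codimension two, so this construction does not carry over. We use instead the fixed curves of the reflections $H_t^{-j}\iota$, $j\in\Z$, which have codimension one. These curves are classical, and they also govern the dynamical Manin--Mumford problem for H\'enon maps \cite{DF}.

Section~\ref{sec:kummer} writes these curves as $h_j=0$ for explicit polynomials $h_j$. A reflection of an $n$-gon has two antipodal centers. Correspondingly, at a point of period $n$, the values of $h_j$ and $h_{j+n}$ have the same valuation at every prime of good reduction. At the other primes, apart from a fixed finite set, their valuations are congruent modulo $d-1$. This congruence, and its use to obtain a finite group of Kummer classes independent of the parameter, are adapted from Zhang \cite[\S2]{Zha}. We conclude that $h_{j+n}/h_j$ is a $(d-1)$-st power in a fixed number field.

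A pair of antipodal points of a cycle therefore lifts to a Kummer cover of $\A^2\times\A^2$. Section~\ref{sec:density} shows that the antipodal pairs of a long cycle lie on no hypersurface of small degree. Section~\ref{sec:type} shows that the cover is of general type, by writing down five bicanonical forms. Section~\ref{sec:proofA} combines these facts with Abramovich's fibered power theorem, following the method of Caporaso--Harris--Mazur \cite{CHM}, and proves Theorem~\ref{thm:A}. Section~\ref{sec:proofB} proves Theorem~\ref{thm:B} and depends only on Section~\ref{sec:kummer}.

Throughout, $d\geq3$ and $m:=d-1$.

\section{Kummer theory of reflections}\label{sec:kummer}

This section constructs the polynomials $h_j$ and computes their valuations at periodic points. Its goal is Theorem~\ref{thm:kummer}.

\subsection{Reflections of an orbit}

Let $k$ be a field of characteristic zero, let $f\in k[x]$ have degree $d$, and set $H(x,y):=(y,f(y)-x)$. Write $x_0,x_1$ for the coordinates on $\A^2$, and define $x_i\in k[x_0,x_1]$ for all $i\in\Z$ by
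\begin{equation}\label{eq:rec}
x_{i+1}+x_{i-1}=f(x_i).
\end{equation}
Then $x_i\circ H=x_{i+1}$ and $x_i\circ\iota=x_{1-i}$. Each pair $(x_i,x_{i+1})$ is a coordinate system, and $dx_i\wedge dx_{i+1}$ equals $\omega:=dx_0\wedge dx_1$. When a point is fixed, we also write $x_i$ for the value of $x_i$ at that point.

\begin{definition}
For $i\in\Z$, set
\[
h_{2i}:=x_{i+1}-x_{i-1}=2x_{i+1}-f(x_i),\qquad h_{2i+1}:=x_{i+1}-x_i.
\]
\end{definition}

One has $h_j\circ H=h_{j+2}$ and $h_j\circ\iota=-h_{2-j}$. The pair $(x_{\lfloor j/2\rfloor},h_j)$ is a coordinate system, so $h_j$ is irreducible, and
\begin{equation}\label{eq:wedge}
dx_{\lfloor j/2\rfloor}\wedge dh_j\in\{\omega,2\omega\}.
\end{equation}

Fix $j$. The reflected sequence $(x_{j-i})_i$ also satisfies \eqref{eq:rec}. Put
\[
u_i:=x_i-x_{j-i},\qquad G(X,Y):=\frac{f(X)-f(Y)}{X-Y}\in k[X,Y].
\]
Then
\begin{equation}\label{eq:lin}
u_{i+1}+u_{i-1}=G(x_i,x_{j-i})\,u_i,
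\end{equation}
with the initial values
\begin{equation}\label{eq:init}
u_{\lfloor j/2\rfloor}\in\{0,-h_j\},\qquad u_{\lfloor j/2\rfloor+1}=h_j.
\end{equation}
Hence, at a point with values in any $k$-algebra,
\begin{equation}\label{eq:zero}
h_j=0\quad\Longleftrightarrow\quad x_i=x_{j-i}\text{ for all }i.
\end{equation}

We next record how poles grow along an orbit.

\begin{lemma}\label{lem:poles}
Let $\mu$ be a discrete valuation, trivial on $k$, on an extension field of $k$. Let $(x_i)$ be a solution of \eqref{eq:rec} in that field. If $\mu(x_i)<0$ and $\mu(x_i)\leq\mu(x_{i-1})$, then $\mu(x_{i+r})=d^r\mu(x_i)$ for all $r\geq0$.
\end{lemma}

\begin{proof}
We have $\mu(f(x_i))=d\mu(x_i)<\mu(x_{i-1})$, so $\mu(x_{i+1})=d\mu(x_i)$. The hypothesis then holds at $i+1$.
\end{proof}

\begin{corollary}\label{cor:curves}
Suppose that $k$ is algebraically closed, and let $C\subset\A^2$ be an irreducible curve. Then $\deg H^r(C)\to\infty$ as $r\to+\infty$ or as $r\to-\infty$. In particular, no curve is periodic under $H$, and $H^n$ has at most $d^n$ fixed points.
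\end{corollary}

\begin{proof}
Choose a place $\mu$ of $k(C)$ at which $x_0$ or $x_1$ has a pole. If $\mu(x_1)\leq\mu(x_0)$, then $x_{r+1}$ has a pole of order at least $d^r$ for $r\geq0$. This function is the second coordinate on $H^r(C)$, so $\deg H^r(C)\geq d^r$. The other case follows by applying $\iota$.

The fixed points of $H^n$ thus form a finite set. They correspond to the solutions of the $n$ equations \eqref{eq:rec} indexed by $\Z/n\Z$, so B\'ezout's theorem gives the last claim.
\end{proof}

The following finiteness statement is well known; compare \cite{Sil,Ing}.

\begin{lemma}\label{lem:northcott}
If $k$ is a number field, then $H$ has finitely many periodic points in $\A^2(k)$.
\end{lemma}

\begin{proof}
Let $v$ be a place, and let $M_v:=\max_i|x_i|_v$ on a periodic orbit. By \eqref{eq:rec}, $|f(x_i)|_v\leq 2M_v$ for all $i$, and the factor $2$ can be omitted if $v$ is finite. Since $d\geq2$, this bounds $M_v$ in terms of $f$ and $v$. It gives $M_v\leq1$ whenever $v$ is finite and $f$ is $v$-integral with unit leading coefficient. The coordinates therefore have bounded height.
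\end{proof}

\subsection{Local estimates}

Let $F\in K[x,t]$ be admissible of degree $d$. A nonarchimedean absolute value on an extension $E$ of $K$ is called \emph{good} if $|a_{ij}|\leq1$ for all $i,j$, and if $a_{d0}$ and the discriminant of $F_\infty$ are units. In this subsection we fix a good absolute value and $\tau\in E$, and we set
\[
f:=F(\cdot,\tau),\qquad R:=|\tau|^{1/w}.
\]
When $R>1$, the next lemma expresses the expansion in a nonarchimedean horseshoe; compare \cite{ADP} for quadratic maps.

\begin{lemma}\label{lem:expand}
Let $(x_i)$ be a periodic solution of \eqref{eq:rec} in $E$.
\begin{enumerate}[(a)]
\item For all $i$, one has $|x_i|\leq\max\{1,R\}$.
\item If $R>1$ and $|Y-x_i|<R$, then $|G(x_i,Y)|=R^m$. In particular, $|f'(x_i)|=R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ with $M:=|x_i|$ maximal. If $M>\max\{1,R\}$, then $a_{d0}x_i^d$ strictly dominates the other terms of $f(x_i)$. Thus $|f(x_i)|=M^d>M$, contrary to \eqref{eq:rec}. This proves (a).

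For (b), extend the absolute value to $\ol E$ and write $w=w_1/w_2$ with positive integers $w_1,w_2$. Choose $\gamma$ with $\gamma^{w_1}=\tau$, and put $\beta:=\gamma^{w_2}$, so that $|\beta|=R$. The polynomial $\beta^{-d}f(\beta z)$ has integral coefficients and has the same reduction as $F_\infty(z)$. By (a) and \eqref{eq:rec},
\[
|\beta^{-d}f(x_i)|\leq R^{1-d}<1.
\]
So $x_i/\beta$ reduces to a root of the reduction of $F_\infty$, and this root is simple. Since $Y/\beta$ has the same reduction as $x_i/\beta$, the element $\beta^{-m}G(x_i,Y)$ reduces to the derivative at that root. It is therefore a unit.
\end{proof}

\begin{proposition}\label{prop:local}
Let $P\in\A^2(E)$ be periodic, and suppose that $h_j(P)\neq0$.
\begin{enumerate}[(a)]
\item If $R\leq1$, then $|h_j(P)|=\max_i|x_i-x_{j-i}|$.
\item If $R>1$, then $R\in|E^\times|$ and $|h_j(P)|=R^{1-m\ell}$ for some integer $\ell\geq0$.
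\end{enumerate}
\end{proposition}

\begin{proof}
If $R\leq1$, the coefficients in \eqref{eq:lin} are integral by Lemma~\ref{lem:expand}(a). By \eqref{eq:init}, every $u_i$ is then an integral multiple of $h_j(P)$, and one of them equals $h_j(P)$. This proves (a).

Suppose that $R>1$. Then $|u_i|\leq R$ for all $i$. If $0<|u_i|<R$ and $|u_{i-1}|\leq|u_i|$, then \eqref{eq:lin} and Lemma~\ref{lem:expand}(b) give
\[
|u_{i+1}|=R^m|u_i|.
\]
Start at $i_0:=\lfloor j/2\rfloor+1$, where $|u_{i_0-1}|\leq|u_{i_0}|=|h_j(P)|$. The sequence $|u_i|$ grows by the factor $R^m$ at each step for as long as it is less than $R$, and it never exceeds $R$. Hence $R=|u_{i_0+\ell}|=R^{m\ell}|h_j(P)|$ for some $\ell\geq0$.
\end{proof}

\subsection{Kummer classes}

Let $S$ be the finite set of places of $K$ that are archimedean or not good. By the $S$-unit theorem and the finiteness of the class group, the group
\[
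\mathcal C:=\{a\in K^\times\mid v(a)\equiv0\ (\mathrm{mod}\ m)\text{ for all }v\notin S\}\,/\,(K^\times)^m
\]
is finite. Let $L$ be obtained from $K$ by adjoining an $m$-th root of one representative of each class in $\mathcal C$.

\begin{theorem}\label{thm:kummer}
Let $t\in K$, and let $P\in\A^2(K)$ have exact period $n$ under $H_t$.
\begin{enumerate}[(a)]
\item If $h_j(P)\neq0$, then $h_{j+n}(P)/h_j(P)\in(L^\times)^m$.
\item Suppose that $n>1$ and $x_{-i}=x_i$ for all $i$. If $j$ and $j'$ are prime to $n$, then $h_j(P)\neq0$ and $h_{j'}(P)/h_j(P)\in(L^\times)^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), put $j':=j+n$. The sequence $(x_i-x_{j-i})_i$ depends only on $j$ modulo $n$. So $h_{j'}(P)\neq0$ by \eqref{eq:zero}, and for every finite place $v$,
\begin{equation}\label{eq:samemax}
\max_i|x_i-x_{j-i}|_v=\max_i|x_i-x_{j'-i}|_v.
\end{equation}

In (b), we have $x_i-x_{j-i}=x_i-x_{i-j}$. Since $j$ generates $\Z/n\Z$, the ultrametric inequality gives
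\[
\max_i|x_i-x_{j-i}|_v=\max_{i,i'}|x_i-x_{i'}|_v>0,
\]
and likewise for $j'$. Thus $h_j(P)$ and $h_{j'}(P)$ are nonzero, and \eqref{eq:samemax} holds in this case too.

Now let $v\notin S$. If $|t|_v\leq1$, then $h_{j'}(P)/h_j(P)$ is a $v$-adic unit by \eqref{eq:samemax} and Proposition~\ref{prop:local}(a). If $|t|_v>1$, its valuation is divisible by $m$ by Proposition~\ref{prop:local}(b). Its class therefore lies in $\mathcal C$.
\end{proof}

\section{Density of antipodal pairs}\label{sec:density}

For a cycle $\mathcal O$ of $H_t$ of length $n$, define its set of \emph{antipodal pairs} by
\[
\Sigma(\mathcal O):=\{(P,H_t^{\lfloor n/2\rfloor}P)\mid P\in\mathcal O\}\subset\A^2\times\A^2.
\]
We will show that long cycles give sets $\Sigma(\mathcal O)$ satisfying no equation of bounded degree. This requires two facts about a single map $H$ over an algebraically closed field $k$ of characteristic zero.

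\subsection{Invariant subvarieties}

\begin{lemma}\label{lem:graph}
Let $e\geq1$. Let $Z\subsetneq\A^2\times\A^2$ be an irreducible closed subvariety that is invariant under $H^e\times H^e$ and dominates both factors. Then $Z$ is the graph of a polynomial automorphism commuting with $H^e$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a hypersurface $\Phi=0$. The fiber $Z_P$ over a general point $P$ of the first factor is a curve. For every $r\in\Z$, the curve $H^{er}(Z_P)=Z_{H^{er}P}$ is cut out by $\Phi(H^{er}P,\cdot)$, so its degree is at most $\deg\Phi$. This contradicts Corollary~\ref{cor:curves}. Hence $\dim Z=2$.

Let $\widetilde Z\to\A^2$ be the normalization of the first factor in $k(Z)$. Its branch locus is invariant under $H^e$. By purity it is a union of curves, so it is empty by Corollary~\ref{cor:curves}. Since $\A^2$ is simply connected, the cover has degree one.

Thus $Z$ is the closure of the graph of a rational map $\varphi$ commuting with $H^e$. The locus where $\varphi$ is not regular is the union of the polar curves of its two coordinates. It is invariant under $H^e$, hence empty. The same argument for the second factor shows that $\varphi$ has a polynomial inverse.
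\end{proof}

The next lemma is a case of the description of centralizers by Lamy \cite{Lam}. We include the argument.

\begin{lemma}\label{lem:centralizer}
Suppose that $f$ has no term of degree $d-1$ and is not divisible by $x^2$. If an automorphism $\varphi$ of $\A^2$ commutes with $H^e$ for some $e\geq1$, then $\varphi=\alpha H^s$, where $s\in\Z$ and $\alpha$ is a scalar satisfying $f(\alpha x)=\alpha f(x)$ and $\alpha^m=1$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the subspaces $\langle1,u\rangle$ and $\langle1,u,v\rangle$ of $k[x_0,x_1]$, where $(u,v)$ runs over coordinate systems, and whose edges are the inclusions. The Jung--van der Kulk theorem \cite{vdK} says that $\operatorname{Aut}(\A^2)$ is the amalgamated product of its affine and triangular subgroups over their intersection. Equivalently, this graph is a tree.

The path
\[
\cdots\supset\langle1,x_i\rangle\subset\langle1,x_i,x_{i+1}\rangle\supset\langle1,x_{i+1}\rangle\subset\cdots
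\]
does not backtrack, because $d\geq2$, and $H$ translates it. It is therefore the axis of $H^e$. Since $\varphi$ commutes with $H^e$, it preserves this axis and its orientation. So there are $s\in\Z$, $\alpha_i\in k^\times$ and $\beta_i\in k$ with
\[
x_i\circ\varphi=\alpha_ix_{i+s}+\beta_i\qquad(i\in\Z).
\]
Substitute this into \eqref{eq:rec} and use the algebraic independence of $x_{i+s-1}$ and $x_{i+s}$. We obtain $\alpha_{i+1}=\alpha_{i-1}$ and
\[
f(\alpha_ix+\beta_i)=\alpha_{i+1}f(x)+\beta_{i+1}+\beta_{i-1}.
\]
The coefficient of $x^{d-1}$ gives $\beta_i=0$ for all $i$. If $f(0)\neq0$, the constant term gives $\alpha_{i+1}=1$. If $f'(0)\neq0$, the linear term gives $\alpha_i=\alpha_{i+1}$. In both cases the $\alpha_i$ have a common value $\alpha$, and the leading coefficient gives $\alpha^m=1$.
\end{proof}

\subsection{Long cycles}

We say that $F$ is \emph{centered} if the coefficient of $x^{d-1}$ in $F$ is zero.

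\begin{proposition}\label{prop:density}
Let $F$ be admissible, centered, and not odd. Let $t_1,t_2,\ldots\in\ol K$ be distinct, and let $\mathcal O_\nu$ be a cycle of $H_{t_\nu}$ of length $n_\nu\to\infty$. For each $D$, only finitely many of the sets $\Sigma(\mathcal O_\nu)$ lie on a hypersurface of degree at most $D$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, we may assume that every $\Sigma(\mathcal O_\nu)$ lies on such a hypersurface, and that $n_\nu=2r_\nu+\varepsilon$ with $\varepsilon\in\{0,1\}$ fixed.

Fix a nonprincipal ultrafilter on the indices, and let $k$ be the corresponding ultrapower of $\ol K$. This field is algebraically closed. The class $\tau$ of $(t_\nu)$ is transcendental over $\ol K$, because the $t_\nu$ are distinct. Put $f:=F(\cdot,\tau)$ and $H:=H_\tau$.

The ultraproduct $\Sigma\subset\A^4(k)$ of the sets $\Sigma(\mathcal O_\nu)$ is nonempty, is invariant under $H\times H$, and lies on a hypersurface. Since $n_\nu\to\infty$, both components of each point of $\Sigma$ have infinite orbit under $H$.

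Let $Z$ be an irreducible component of the Zariski closure of $\Sigma$. It meets $\Sigma$ and is invariant under $H^e\times H^e$ for some $e\geq1$. The closure of either projection of $Z$ is irreducible, infinite, and invariant under $H^e$. By Corollary~\ref{cor:curves}, it is $\A^2$.

Since $F_\infty$ is squarefree and $\tau$ is transcendental, $x^2$ does not divide $f$. Lemmas~\ref{lem:graph} and \ref{lem:centralizer} show that $Z$ is the graph of some $\alpha H^s$. Here $\alpha^m=1$, and $F(\alpha x,t)=\alpha F(x,t)$ identically in $x$ and $t$. Thus $\alpha$ commutes with every $H_{t_\nu}$, and $\alpha\neq-1$ because $F$ is not odd.

A point of $Z\cap\Sigma$ gives, for infinitely many $\nu$, a point $P_\nu\in\mathcal O_\nu$ with
\[
H_{t_\nu}^{r_\nu-s}P_\nu=\alpha P_\nu.
\]
Iterating $m$ times shows that $n_\nu$ divides $m(r_\nu-s)$. Hence it divides $m(\varepsilon+2s)$. As $n_\nu\to\infty$, this forces $\varepsilon=s=0$.

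Now $n_\nu=2r_\nu$, so $\alpha^2P_\nu=P_\nu$. Since $\alpha\neq-1$, we get $\alpha P_\nu=P_\nu$. Thus $P_\nu$ has period dividing $n_\nu/2$, a contradiction.
\end{proof}

\section{A fourfold of general type}\label{sec:type}

Let $F$ be admissible, and let $\varepsilon\in\{0,1\}$. We regard the $h_j$ as polynomials in $t,x_0,x_1$.

\begin{definition}
Let $U_\varepsilon\subset\A^1\times\A^2\times\A^2$ be the open set of triples $(t,P,Q)$ at which $h_{-3}(P)$, $h_4(P)$, $h_{\varepsilon-3}(Q)$ and $h_{\varepsilon+4}(Q)$ are nonzero. Let $\mathcal W_\varepsilon\to U_\varepsilon$ be the finite \'etale cover given by
\begin{equation}\label{eq:cover}
y^m=\frac{h_{\varepsilon-3}(Q)}{h_{-3}(P)},\qquad z^m=\frac{h_{\varepsilon+4}(Q)}{h_4(P)}.
\end{equation}
\end{definition}

In this section, $k$ is an algebraic closure of $K(t)$ and $f:=F(\cdot,t)$. We write $W$ for the geometric generic fiber of $\mathcal W_\varepsilon\to\A^1$, which is a fourfold over $k$.

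\subsection{Transversality}

\begin{lemma}\label{lem:transverse}
Let $p\neq q$, and write $dh_p\wedge dh_q=J\omega$. Then $h_p$, $h_q$ and $J$ have no common zero in $\A^2(k)$.
\end{lemma}

\begin{proof}
A common zero gives a point with values in $k[\epsilon]/(\epsilon^2)$, with nonzero tangent part, at which $h_p=h_q=0$. Write its orbit as $x_i+\epsilon\xi_i$. By \eqref{eq:zero}, this sequence is invariant under both $i\mapsto p-i$ and $i\mapsto q-i$, so it is periodic. Moreover,
\[
\xi_{i+1}+\xi_{i-1}=f'(x_i)\xi_i.
\]
Give $k$ a nonarchimedean absolute value that is trivial on $K$ and has $|t|>1$. It is good, so $|f'(x_i)|>1$ by Lemma~\ref{lem:expand}(b). At an index where $|\xi_i|$ is maximal, the displayed equation forces $\xi_i=0$. Hence all $\xi_i$ vanish, a contradiction.
\end{proof}

In particular, $h_{-3}(P)=0$ and $h_4(P)=0$ are distinct prime divisors. The two functions in \eqref{eq:cover} have orders $(-1,0)$ along the first and $(0,-1)$ along the second. By Kummer theory, $W$ is irreducible.

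\subsection{Orders of differential forms}

Let $\widetilde W$ be a smooth projective model of $W$. Fix a prime divisor $\Delta\subset\widetilde W$, and put $\mu:=\ord_\Delta$. For a rational $r$-form $\theta$, let $\lambda(\theta)$ be its order as a section of $\Omega^r(\log\Delta)$ at the generic point of $\Delta$. For a nonzero rational function $\phi$, the form $d\phi/\phi$ is logarithmic. Therefore
\begin{equation}\label{eq:log}
\lambda(d\phi)\geq\mu(\phi),\qquad
\lambda(\phi\theta)=\mu(\phi)+\lambda(\theta),\qquad
\lambda(\theta\wedge\theta')\geq\lambda(\theta)+\lambda(\theta').
\end{equation}
A $4$-form $\theta$ has order $\lambda(\theta)-1$ along $\Delta$ as a section of the canonical bundle.

In the next lemma, $x_i$, $h_j$ and $\omega$ are pulled back from either one of the two factors $\A^2$.

\begin{lemma}\label{lem:orders}
Let $p\leq-2$ and $q\geq4$. Set
\[
\rho:=\max\{0,-\mu(x_0),-\mu(x_1)\},\qquad A:=2\lambda(\omega)-\mu(h_p)-\mu(h_q).
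\]
\begin{enumerate}[(a)]
\item If $\rho=0$, then $A\geq\mu(h_p)+\mu(h_q)\geq0$.
\item If $\rho>0$, then $A\geq5\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:wedge} and \eqref{eq:log}, for every $j$ we have
\begin{equation}\label{eq:basic}
\lambda(\omega)\geq\mu(x_{\lfloor j/2\rfloor})+\mu(h_j).
\end{equation}

Suppose that $\rho=0$, so that $\mu$ is nonnegative on $k[x_0,x_1]$. It suffices to show that $\lambda(\omega)\geq\mu(h_p)+\mu(h_q)$. If one of the two valuations is zero, this follows from \eqref{eq:basic}. If both are positive, then $\mu(J)=0$, because $h_p,h_q,J$ generate the unit ideal by Lemma~\ref{lem:transverse}. The claim then follows from $J\omega=dh_p\wedge dh_q$ and \eqref{eq:log}. This proves (a).

Suppose that $\rho>0$. The involution $\iota$ replaces $(p,q)$ by $(2-q,2-p)$, which satisfies the same hypotheses. So we may assume that $\mu(x_1)=-\rho$. Lemma~\ref{lem:poles} gives $\mu(x_i)=-d^{i-1}\rho$ for $i\geq1$, and hence
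\[
-\mu(h_q)=d^{\lfloor q/2\rfloor}\rho\geq9\rho.
\]
Also $\lambda(\omega)\geq\mu(x_0)+\mu(x_1)\geq-2\rho$. If $\mu(h_p)\leq0$, these two estimates give $A\geq5\rho$.

It remains to treat $\mu(h_p)>0$. Put $i:=\lfloor p/2\rfloor<0$. We claim that $\mu(x_i)\geq-\rho$. This is clear unless $x_i$ has a pole. We have $x_{i+1}=x_i+h_p$ or $2x_{i+1}=f(x_i)+h_p$, according to the parity of $p$. So if $x_i$ has a pole, then $\mu(x_{i+1})\leq\mu(x_i)$, and Lemma~\ref{lem:poles} gives
\[
-\rho=\mu(x_1)\leq\mu(x_{i+1})\leq\mu(x_i).
\]
This proves the claim. Now \eqref{eq:basic} gives $\lambda(\omega)\geq\mu(h_p)-\rho$. Adding $\lambda(\omega)\geq-2\rho$, we obtain $A\geq-3\rho+9\rho$.
\end{proof}

\begin{proposition}\label{prop:type}
The variety $\widetilde W$ is of general type.
\end{proposition}

\begin{proof}
Use primes for objects pulled back from the second factor, and consider the rational bicanonical form
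\[
\eta:=\frac{(\omega\wedge\omega')^{\otimes2}}{h_{-3}\,h_4\,h'_{\varepsilon-3}\,h'_{\varepsilon+4}}.
\]
We claim that $\eta$, $x_0\eta$, $x_1\eta$, $x_0'\eta$ and $x_1'\eta$ are regular on $\widetilde W$. Their ratios define the generically finite map to $\A^4$, so the claim implies the proposition.

Fix a prime divisor $\Delta$. Apply Lemma~\ref{lem:orders} to the first factor with $(p,q)=(-3,4)$, and to the second with $(p,q)=(\varepsilon-3,\varepsilon+4)$. Call the resulting numbers $\rho,A$ and $\rho',A'$. We must show that $\ord_\Delta\eta\geq\max\{\rho,\rho'\}$. By \eqref{eq:log},
\[
\ord_\Delta\eta\geq A+A'-2.
\]
If $\rho+\rho'>0$, the right side is at least $5(\rho+\rho')-2\geq\max\{\rho,\rho'\}$.

Suppose that $\rho=\rho'=0$. The four factors in the denominator of $\eta$ then have nonnegative valuations. Let $T$ be their sum, so that $A+A'\geq T$. If $T\geq2$, we are done. If $T=0$, then the denominator is a unit and $\omega\wedge\omega'$ is regular along $\Delta$, so we are done again. Finally, \eqref{eq:cover} gives
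\[
\mu(h_{-3})\equiv\mu(h'_{\varepsilon-3}),\qquad \mu(h_4)\equiv\mu(h'_{\varepsilon+4})\pmod m.
\]
Since $m\geq2$, the case $T=1$ cannot occur.
\end{proof}

\section{Uniform boundedness of periodic points}\label{sec:proofA}

The last ingredient for Theorem~\ref{thm:A} is the fibered power theorem.

\begin{theorem}[{Abramovich \cite[Theorem~0.1]{Abr}}]\label{thm:abr}
Let $X\to B$ be a smooth projective family of positive-dimensional complex varieties of general type, with $B$ irreducible. For some $r\geq1$, the fibered power $X^r_B$ has a dominant rational map to a positive-dimensional variety of general type.
\end{theorem}

Write $\mathcal W_\varepsilon^r$ for the $r$-th fibered power of $\mathcal W_\varepsilon$ over $\A^1$. It is geometrically irreducible, because $\mathcal W_\varepsilon\to\A^1$ is smooth with geometrically irreducible generic fiber.

\begin{corollary}\label{cor:nondense}
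Assume Conjecture BL. There is an $r\geq1$ such that $\mathcal W_\varepsilon^r(L)$ is not Zariski dense in $\mathcal W_\varepsilon^r$.
\end{corollary}

\begin{proof}
Spread out a smooth projective model of the generic fiber over an open subset of $\A^1$. Its fibers are of general type, by Proposition~\ref{prop:type} and the upper semicontinuity of plurigenera. Theorem~\ref{thm:abr} gives a dominant rational map from some $\mathcal W_\varepsilon^r$ to a smooth projective complex variety $V$ of general type and positive dimension.

The map and its target are defined over a finitely generated $\ol\Q$-algebra. Specialization at a general closed point preserves dominance, and it preserves general type by semicontinuity. We may thus assume that both are defined over a number field $L'\supset L$. If $\mathcal W_\varepsilon^r(L)$ were dense, then $V(L')$ would be dense, contrary to Conjecture BL.
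\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first reduce to the centered case. Conjugation by $(x,y)\mapsto(x+b,y+b)$ with $b\in K[t]$ replaces $F$ by $F(x+b,t)-2b$. There is a choice of $b$ that removes the term in $x^{d-1}$, and it involves only powers $t^j$ with $wj\leq1$. This change replaces $F_\infty$ by a translate, so it preserves admissibility. It also preserves the property of not being odd.

By Corollary~\ref{cor:curves}, it suffices to bound the lengths of the $K$-rational cycles. Suppose that there are $t_\nu\in K$ and $K$-rational cycles $\mathcal O_\nu$ of $H_{t_\nu}$ with lengths $n_\nu\to\infty$. By Lemma~\ref{lem:northcott}, we may pass to a subsequence in which the $t_\nu$ are distinct. We may also assume that $n_\nu\equiv\varepsilon\pmod2$ for a fixed $\varepsilon\in\{0,1\}$. Let $r$ be as in Corollary~\ref{cor:nondense}, and set
\[
\Lambda:=\bigcup_\nu\,\{t_\nu\}\times\Sigma(\mathcal O_\nu)^r\subset\A^1\times(\A^4)^r.
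\]

We claim that $\Lambda$ is Zariski dense. Let $\Psi$ be a nonzero polynomial, of degree $D$. For large $\nu$, the polynomial $\Psi(t_\nu,\cdot)$ is nonzero. By Proposition~\ref{prop:density}, for large $\nu$ no nonzero polynomial of degree at most $D$ vanishes on $\Sigma(\mathcal O_\nu)$. Treating the $r$ blocks of variables one at a time, we see that $\Psi(t_\nu,\cdot)$ does not vanish identically on $\Sigma(\mathcal O_\nu)^r$. This proves the claim.

For $(P,Q)\in\Sigma(\mathcal O_\nu)$, the identity $h_j\circ H_t=h_{j+2}$ gives
\[
h_{j+\varepsilon}(Q)=h_{j+n_\nu}(P).
\]
If $(t_\nu,P,Q)\in U_\varepsilon$, then Theorem~\ref{thm:kummer}(a), applied with $j=-3$ and $j=4$, shows that \eqref{eq:cover} has a solution in $L$.

Hence every point of $\Lambda$ in the $r$-th fibered power of $U_\varepsilon$ lifts to $\mathcal W_\varepsilon^r(L)$. The variety $\mathcal W_\varepsilon^r$ is irreducible and finite over this open set, so the lifts are Zariski dense. This contradicts Corollary~\ref{cor:nondense}.
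\end{proof}

\section{Symmetric cycles}\label{sec:proofB}

On a symmetric cycle, Theorem~\ref{thm:kummer}(b) compares consecutive values $h_j$ directly. The identity
\begin{equation}\label{eq:three}
h_{2i-1}+h_{2i+1}=h_{2i}
\end{equation}
then produces points on a Fermat curve, as three-term identities do in \cite{Kub} and \cite[\S3]{Zha}. To recover a point of the plane from two such ratios, we need the following lemma.

\begin{lemma}\label{lem:bezout}
Let $f\in\ol K[x]$ have degree $d$, and let $\theta,\theta'\in\ol K^\times$. The equations
\[
h_1=\theta h_{-1},\qquad h_{11}=\theta'h_9
\]
have at most $d^6$ common solutions in $\A^2(\ol K)$.
\end{lemma}

\begin{proof}
The equations have degrees $d$ and $d^5$, so it suffices to exclude a common component. The first one reads
\[
(1-\theta)x_1=(1+\theta)x_0-\theta f(x_0).
\]
Take a component of this curve and a place $\mu$ of it at which $x_0$ or $x_1$ has a pole. If $x_0$ has a pole, the equation shows that $x_1$ has a pole of larger order. In all cases, $\mu(x_1)<\min\{0,\mu(x_0)\}$. Lemma~\ref{lem:poles} now gives
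\[
\mu(h_{11})=d^5\mu(x_1)<d^4\mu(x_1)=\mu(h_9).
\]
So the second equation does not hold identically on the component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $L$ be the field of Theorem~\ref{thm:kummer}. Since $m\geq4$, the Fermat curve $X^m+Y^m=1$ has genus at least $3$. Hence $N$ is finite by Faltings's theorem \cite{Fal}, and $N\geq2$. Let $\Theta$ be the set of values $(Y/X)^m$ at its $L$-points with $XY\neq0$. Then $\#\Theta\leq N$.

Let $P$ lie on a symmetric $K$-rational cycle of length $n>1$ prime to $6$. There is a $j_0$ with $x_i=x_{j_0-i}$ for all $i$. Since $n$ is odd, we may take $j_0$ even. After replacing $P$ by $H_t^{j_0/2}P$, we have $x_{-i}=x_i$ for all $i$.

Suppose that $2i-1$, $2i$ and $2i+1$ are prime to $n$. Divide \eqref{eq:three} by $h_{2i}(P)$ and apply Theorem~\ref{thm:kummer}(b). This gives
\[
h_{2i+1}(P)/h_{2i-1}(P)\in\Theta.
\]

Let $I$ be the set of $i\in\Z/n\Z$ such that $2i+e$ is prime to $n$ for every $e\in\{-1,0,1,9,10,11\}$. For $i\in I$, the previous paragraph applies to both $i$ and $i+5$. So $H_t^iP$ satisfies the equations of Lemma~\ref{lem:bezout} for some $\theta,\theta'\in\Theta$. The points $H_t^iP$ are distinct, and therefore
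\[
\#I\leq d^6N^2.
\]

The definition of $I$ excludes three residue classes modulo $5$, and at most six modulo each prime $p\geq7$. Since $p-6\geq\sqrt p$ for $p\geq11$, the Chinese remainder theorem gives
\[
\#I\geq\prod_{p^a\,\|\,n}p^{a-1}\max\{1,p-6\}\geq\sqrt{n/35}.
\]
Comparing the two bounds gives $n\leq35\,d^{12}N^4$.
\end{proof}

\end{document}
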